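\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Sy}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\vcentcolon=}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Cov}{Cov}

\title{What Is the Least Imbalance of a Permutation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

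\begin{document}
\maketitle

\begin{abstract}
Let $\delta_k(n)$ be the least $\ell_\infty$-distance between the order-$k$ pattern counts of an $n$-element permutation and the uniform vector. For fixed $k\ge4$ it has order $n^{k-1}$, by work of Beniamini, Lavee and Linial and of Schein. We prove that $\delta_k(n)=(c_k+o(1))n^{k-1}$ for every $k\ge 4$, and that $c_4=1/720$. More generally, we show that the set of $k$-profiles, magnified at this scale around the uniform vector, converges to an explicit translate of a cone. For $k=4$ we compute the cone.
\end{abstract}

\section{Introduction}

Any $k$ entries of a permutation $\pi\in\Sy_n$ stand in the same relative order as a unique $\tau\in\Sy_k$, called their \emph{pattern}. Let $\#\tau(\pi)$ be the number of $k$-sets of entries with pattern $\tau$. These numbers form the \emph{$k$-profile} of $\pi$, and $\pi$ is \emph{$k$-balanced} if they are all equal. We study
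\[
\delta_k(n)\eqdef\min_{\pi\in\Sy_n}\ \max_{\tau\in\Sy_k}\left|\#\tau(\pi)-\frac1{k!}\binom nk\right|.
\]

\paragraph{Profiles near the uniform vector.}
A sequence of permutations whose $4$-profiles are asymptotically uniform is quasirandom \cite{KP,Yan}. The profile of a random permutation lies at distance of order $n^{k-1/2}$ from uniform \cite{EZ,JNZ}. Beniamini, Lavee and Linial \cite{BLL} asked how much closer one can get. They constructed $3$-balanced permutations whenever divisibility allows, and proved that $\delta_k(n)=\Omega(n^{k-1})$ for $k\ge4$. For $k=4$ and $n=2m^2$ they gave a permutation at distance $(1/36+o(1))n^3$. Recently, Schein \cite{Sch} proved that $\delta_k(n)=\Theta(n^{k-1})$ for every $k\ge4$, with unspecified constants. For graphs, the order of magnitude of the analogous quantity was found by Naves, Pikhurko and Scott \cite{NPS}.

\subsection{Our Contribution}

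We pass from the order of magnitude of $\delta_k(n)$ to its asymptotics. A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. Define the \emph{imbalance vectors} of a permutation $\pi$ and of a permuton $\mu$ by
\[
\Delta(\pi)_\tau\eqdef k!\,\frac{\#\tau(\pi)}{\binom nk}-1,\qquad
\Delta(\mu)_\tau\eqdef k!\,\Pr[\text{$k$ independent $\mu$-points have pattern $\tau$}]-1 .
\]
Let $\cT_k\subseteq\RR^{\Sy_k}$ be the set of all limits of sequences $\Delta(\mu_j)/t_j$ with $t_j\downarrow0$. This closed cone is the \emph{tangent cone}, at the uniform point, of the feasible region of pattern densities (see \cite{GKMP} for this region). Finally, put
\[
b_k(\tau)\eqdef\frac{k^2}{4}\adj(\tau)-\binom k2,\qquad \adj(\tau)\eqdef\big|\{i:|\tau(i+1)-\tau(i)|=1\}\big|.
\]

\paragraph{Asymptotics for every $k\ge4$.} Our first result shows that a sharp constant exists, and identifies it.

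\begin{thm}\label{thm:limit}
For every $k\ge4$ we have $\delta_k(n)=(c_k+o(1))\,n^{k-1}$, where
\[
c_k=\frac{1}{k!^2}\min_{v\in\cT_k}\|v-b_k\|_\infty>0 .
\]
\end{thm}

\paragraph{The constant for $k=4$.} In the first nontrivial case we evaluate the constant. It is twenty times smaller than that of the construction in \cite{BLL}, and the optimal profile is unique.

\begin{thm}\label{thm:four}
We have $\delta_4(n)=(1/720+o(1))\,n^3$. In every sequence of permutations attaining this asymptotic value, each pattern occurs $\binom n4/24\pm n^3/720+o(n^3)$ times. The sign is negative exactly for the twelve patterns in the first three rows of Table~\ref{table}.
\end{thm}

The lower bound uses the identity of \cite{BLL} for $(\#\mathtt{12})^2$, in a centred form. The main point is that the resulting bound is attained.

\paragraph{The limit set of profiles.} Behind both theorems is a description of all profiles within $O(n^{k-1})$ of uniform. It gives the analogue of Theorem~\ref{thm:limit} in every norm.

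\begin{thm}\label{thm:shape}
Let $k\ge4$.
\begin{enumerate}
\item[(i)] For any $\pi_n\in\Sy_n$, every limit point of $n\Delta(\pi_n)$ lies in $\cT_k-b_k$.
\item[(ii)] For every $v\in\cT_k$ there are $\pi_n\in\Sy_n$, one for each $n\ge k$, with $n\Delta(\pi_n)\to v-b_k$.
\end{enumerate}
\end{thm}

The difficulty in (ii) is that $v$ is witnessed only along a sequence of scales $t_j$, which may be very sparse. We must reproduce the imbalance of a given permuton at all much smaller scales. Mixing with the uniform measure does not do this: for a rapidly oscillating density, terms of different degrees in the density can have the same size. For this reason we have to go beyond the gradients and Hessians used to study quasirandomness in \cite{CKNPSV,Kur}. We express the profile through the discrepancy function (Section~\ref{sec:forms}), rescale that function (Section~\ref{sec:scale}), and then pass to permutations (Section~\ref{sec:perm}). The case $k=4$ is treated in Section~\ref{sec:four}.

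\paragraph{Open questions.} We do not evaluate $c_k$ for $k\ge5$. Section~\ref{sec:disc} discusses this and the error term.

\section{Preliminaries}

Fix $k\ge4$; implicit constants may depend on it. Imbalance vectors lie in the space $\cH$ of mean-zero functions on $\Sy_k$, which carries the inner product $\langle f,g\rangle=\frac1{k!}\sum_\tau f(\tau)g(\tau)$. We write points as $z=(x,y)$, and $f(z_1,\dots,z_k)$ for the value of $f$ on their pattern. Thus $\langle f,\Delta(\mu)\rangle=\int f\,d\mu^k$ for $f\in\cH$.

From now on all permutons have bounded densities, with which we identify them. This does not change $\cT_k$, as such permutons are weakly dense. Let $\lambda$ be the uniform permuton, and $\|\cdot\|_2$ the norm of $L^2(\lambda)$.

\begin{definition}[discrepancy]
For a permuton $\mu$, put $\nu\eqdef\mu-\lambda$ and $D(x,y)=D_\mu(x,y)\eqdef\nu([0,x]\times[0,y])$. Also put $\|\mu\|_*^2\eqdef\int D^2d\lambda+\int D^2d\mu$.
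\end{definition}

The function $D$ vanishes on the boundary of the square, and we extend it by zero. It is $1$-Lipschitz in each variable, so $\|D\|_\infty=O(\|D\|_2^{1/2})$.

\subsection{Basic Observations on Permutons}

We use the following identity of Yanagimoto \cite{Yan}; see \cite[Section 5.2]{EZfast} for this formulation. Its left side is the sign covariance of Bergsma and Dassios \cite{BD}. For four independent $\mu$-points,
\begin{equation}\label{eq:yan}
\Pr[\text{the two leftmost are the two lowest or the two highest}]-\frac13=12\int D^2d\mu+24\int D^2d\lambda .
\end{equation}
The left side is a linear function of $\Delta(\mu)$. Hence
\begin{equation}\label{eq:energy}
\|\mu\|_*^2=O(|\Delta(\mu)|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(i)]
Let $\mu_\pi$ be uniform on the $n$ squares of side $1/n$ that form the diagram of $\pi$. Sample $k$ points from it. With probability $1-\binom k2/n+O(n^{-2})$ they lie in distinct squares. With probability $\binom k2/n+O(n^{-2})$ exactly one pair shares a square. In that case the pattern arises from a random $(k-1)$-pattern of $\pi$ by doubling a random entry, with a random orientation. The $(k-1)$-pattern is uniform up to $O(|\Delta(\pi)|)$, and doubling a uniform pattern gives $\tau$ with probability $\adj(\tau)/(2(k-1)(k-1)!)$. Therefore
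\[
\Delta(\mu_\pi)=\Delta(\pi)+b_k/n+O\big(|\Delta(\pi)|/n+n^{-2}\big),
\]
and the claim follows.
\end{proof}

\begin{lemma}[little discrepancy near ties]\label{lem:ties}
Let $z_1,z_2$ be independent $\mu$-points and let $\eta>0$ be small. Then
\[
\E\big[D(x_1,y_2)^2\,\one_{|x_1-x_2|\le\eta}\big]=O\big(\|D\|_2^2\log^{-1/2}(1/\eta)\big),
\]
and likewise for the event $|y_1-y_2|\le\eta$.
\end{lemma}
\begin{proof}
For $t\ge\eta$ we have $\Pr[\,|x_2-x|\le\eta\mid y_2=y]\le 2t+\partial_y\big(D(x+t,y)-D(x-t,y)\big)$. For $s\ge\eta$, let $F_s$ be the average of $D(x+t,y)-D(x-t,y)$ over $t\in[s,2s]$. Integrating by parts and using $|\partial_yD|\le1$, we bound the expectation by
\[
\int D^2\,(3s+\partial_yF_s)\,d\lambda\le3s\|D\|_2^2+2\|D\|_2\|F_s\|_2 .
\]
The map $D\mapsto F_s$ is a Fourier multiplier in $x$, of size $O(\min\{s|\xi|,1/(s|\xi|)\})$ at frequency $\xi$. So $\sum_s\|F_s\|_2^2=O(\|D\|_2^2)$, where $s$ runs over powers of two. Take the best such $s$ in $[\eta,\sqrt\eta]$.
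\end{proof}

\section{Profiles as Forms in the Discrepancy}\label{sec:forms}

The values of $D$ at $\lambda$-random points and at $\mu$-random points play separate roles. The next definition keeps them apart. A \emph{chamber} is the set of $r$-tuples of points with a given horizontal order and a given vertical order. A \emph{weight} is a function of $r$ points that is a polynomial on each chamber.

\begin{definition}[arrays and forms]
An array $\cA$ consists of a probability space $\Omega$, a random point $z(\omega)$ with uniform marginals, and bounded functions $K:\Omega^2\to\RR$ and $\kappa:\Omega\to\RR$. For independent $\omega_1,\omega_2,\dots$ write $z_i=z(\omega_i)$, $K_{ii}=\kappa(\omega_i)$, and $K_{ij}=K(\omega_i,\omega_j)$ if $i\ne j$. Put $\|\cA\|_*^2\eqdef\E K_{12}^2+\E K_{11}^2$. Linear and quadratic forms are finite sums of expressions
\[
\E[w(z_1,\dots,z_r)K_{ij}]\qquad\text{and}\qquad\E[w(z_1,\dots,z_r)K_{ij}K_{i'j'}],
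\]
respectively, with fixed (possibly vector-valued) weights $w$ and fixed indices.
\end{definition}

We regard a permuton $\mu$ as the array on $\Omega=([0,1]^2,\mu)$ with $K_{ij}=D(x_i,y_j)$ for all $i,j$. A \emph{marked permuton} is the same array with $\kappa$ replaced by an arbitrary bounded function. Note that $(x_i,y_j)$ has law $\lambda$ for $i\neq j$. So in writing a form for a permuton we may also integrate points against $\lambda$ or $\nu$, and single coordinates against Lebesgue measure.

For $f\in\cH$, let $f^{(1)}(z)$ and $f^{(2)}(z,z')$ be the integrals of $f$ against $\lambda$ in all remaining points. Then $f^{(2)}$ is a symmetric weight, and $f^{(1)}$ is a polynomial with zero marginals and degree less than $k$ in each variable. Define
\[
U\eqdef\{f\in\cH: f^{(2)}\text{ extends continuously across $x=x'$ and $y=y'$}\},\qquad V\eqdef U^\perp\cap\cH.
\]
Let $J_f(x;y,y')$ be the jump of $f^{(2)}((t,y),(x,y'))$ as $t$ increases through $x$. It is antisymmetric in $y,y'$. A point moving horizontally changes the pattern only when it passes another point, so
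\begin{equation}\label{eq:jump}
\partial_xf^{(1)}(x,y)=(k-1)\int_0^1J_f(x;y,y')\,dy'.
\end{equation}
The same holds with the axes exchanged. In particular, $f^{(1)}=0$ for $f\in U$. Define $\cH$-valued maps $L_1,L_2$ on signed measures by $\langle f,L_1(\alpha)\rangle=k\int f^{(1)}d\alpha$ and $\langle f,L_2(\alpha,\beta)\rangle=\binom k2\iint f^{(2)}d\alpha\,d\beta$.

\begin{lemma}[representation by forms]\label{lem:forms}
As functions of the permuton $\mu$:
\begin{enumerate}
\item[(a)] $\Delta(\mu)$ is a linear form;
\item[(b)] $\Delta(\mu)-L_1(\nu)-L_2(\nu,\nu)$ is a quadratic form;
\item[(c)] the orthogonal projection $\pr_U\Delta(\mu)$ is a quadratic form.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(z_1,\dots,z_r)$ be constant on chambers. As a function of $z_1$ it is constant on the rectangles cut out by the coordinates of the other points. Hence
\begin{equation}\label{eq:step}
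\int g\,d\nu(z_1)=\sum_{i,j\ge2}g_{ij}(z_2,\dots,z_r)\,D(x_i,y_j),
\end{equation}
where the $g_{ij}$ are constant on chambers and do not depend on $\mu$. Now expand
\[
\langle f,\Delta(\mu)\rangle=\sum_{d=1}^k\binom kd\int f\,d\nu^d\,d\lambda^{k-d}.
\]
Applying \eqref{eq:step} to each term proves (a).

Let $d\ge3$, and consider a resulting term with the factor $D(x_i,y_j)$. If some index in $\{2,\dots,d\}$ differs from $i$ and $j$, apply \eqref{eq:step} to that point as well. This gives a second factor $D$. The only remaining terms have $d=3$ and $\{i,j\}=\{2,3\}$. They are quadratic forms by an integration by parts, given in Appendix~\ref{app:cubic}. This proves (b).

Finally, let $f\in U$. The term $d=1$ vanishes. By continuity,
\[
f^{(2)}=P_0+P_1|x-x'|+P_2|y-y'|+P_3|x-x'||y-y'|
\]
with polynomials $P_i$. So the distribution $\partial_x\partial_y\partial_{x'}\partial_{y'}f^{(2)}$ is a sum of piecewise polynomial measures on the whole space, on $\{x=x'\}$, on $\{y=y'\}$, and on their intersection. The integral $\iint f^{(2)}d\nu\,d\nu$ is its pairing with $D(z)D(z')$, which is a quadratic form. This proves (c).

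Here and in Appendix~\ref{app:cubic} we may assume that $\nu$ is smooth. Indeed, the identities use only that $\nu$ has zero marginals, and they pass to limits in $L^2(\lambda)$.
\end{proof}

\section{Rescaling a Permuton}\label{sec:scale}

The following proposition is the core of the paper.

\begin{proposition}[rescaling]\label{prop:scale}
Fix a linear form $\Lambda$ and a quadratic form $Q$. Let $\eta>0$ be small, and put $\eta'=\log^{-1/4}(1/\eta)$. Let $\cA$ be a marked permuton with $\|\cA\|_*\le\eps$, where $\eps$ is small enough in terms of $\eta$. Then for all sufficiently large real $L$ there is a permuton $\mu_L$ with
\[
L\|\mu_L\|_*=O(\eps),\qquad L\Lambda(\mu_L)=\Lambda(\cA)+O(\eta'\eps),\qquad L^2Q(\mu_L)=Q(\cA)+O(\eta'\eps^2).
\]
The implicit constants depend only on $\Lambda$ and $Q$.
\end{proposition}

Throughout this section $\mu$ is the permuton underlying $\cA$, and $F\approx F'$ means that $F-F'$ has $L^2$-norm $O(\sqrt\eta\,\eps)$. For functions on the square the measure is $\lambda$. By Cauchy--Schwarz, a change of this size in $K$ or $\kappa$ is harmless.

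We use grids whose cells are products $I\times J$ of a column $I=[x^-,x^+]$ and a row $J=[y^-,y^+]$. The symbols $x^\pm,y^\pm$ refer to the cell containing $(x,y)$. Let $E_x,E_y$ denote averaging across a column or a row. Let $\Pi_x,\Pi_y$ denote linear interpolation between its two sides.

\subsection{A Regular Grid}

We first find a grid whose mesh lies in a gap of the spectrum of $D$. This is the energy pigeonhole argument familiar from regularity lemmas.

\begin{lemma}[regular grid]\label{lem:grid}
There are $M\ge1/\eta$ and a grid with side lengths in $[\frac1{4M},\frac1M]$, together with:
\begin{itemize}
\item a permuton $\sigma$, with density bounded away from zero, that gives every cell its area;
\item a continuous function $B$ that is bilinear on cells and zero on the boundary of the square;
\item a coupling of $z\sim\mu$ and $\tilde z\sim\sigma$;
\end{itemize}
such that, with $G\eqdef D_\sigma$:
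\begin{enumerate}
\item[(a)] $\|z-\tilde z\|_\infty\le1/M$ outside an event of probability $\eta$ that is independent of $z$;
\item[(b)] $D(x_1,y_2)\approx(G+B)(\tilde x_1,\tilde y_2)$ for two independent copies of the coupling;
\item[(c)] $G(x^\pm,y)\approx E_xG$, $G(x,y^\pm)\approx E_yG$, $E_xE_yG\approx0$, and the oscillation of $B$ on cells is $\approx0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe the operations in $x$. Those in $y$ are the same, with independent randomness.

\emph{The mesh.} Let $A$ denote averaging over $[x-w,x+w]$, where $w=\eta/M$. For $|t|\le1/M$, the map $D\mapsto AD(\cdot+t,\cdot)-AD$ has multiplier $O(\min\{|\xi|/M,M/(\eta|\xi|)\})$. The squares of these bounds sum to $O(1/\eta)$ as $M$ runs over powers of two. So among the first $\lceil\eta^{-2}\rceil$ powers of two above $1/\eta$ there is an $M$ with $AD(\cdot+t,\cdot)\approx AD$ for all $|t|\le1/M$, and likewise in $y$.

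\emph{The lines.} Choose $s$ uniformly in $[\frac14,\frac34]$, and put the vertical lines at the points of $(s+\mathbb Z)/M$ in $(0,1)$. Let $S_x^\pm F$ be the value of $AF$ at the nearest point of $(s+\mathbb Z)/M$ to the right or left of $x$. Since $s$ has bounded density, $\E\|S_x^\pm F\|_2^2=O(\|F\|_2^2)$ for each fixed $F$ supported on the square, and $\E\|S_x^\pm D-AD\|_2^2=O(\eta\eps^2)$. Note that $E_xS_x^\pm=S_x^\pm$. Also $E_xAD\approx E_xD$ by Cauchy--Schwarz, because $\one_I-A\one_I$ is supported within $w$ of the ends of $I$.

Call the $w$-neighbourhoods of the interior lines \emph{zones}. They cover a given point with probability $O(\eta)$. Using $S_xS_y-E_xE_y=S_x(S_y-E_y)+E_y(S_x-E_x)$ and Markov's inequality, we fix the two shifts so that, for all signs,
\begin{equation}\label{eq:lines}
S_x^\pm D\approx E_xD,\qquad S_y^\pm D\approx E_yD,\qquad S_x^\pm S_y^\pm D\approx E_xE_yD,\qquad D\,\one_{\rm zones}\approx0 .
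\end{equation}

\emph{Blurring.} Pick $t$ uniformly in $[0,w]$. If $x$ is within $t$ of an interior line $c$, resample it uniformly in $[c-t,c+t]$. Doing this in both coordinates gives a permuton $\tilde\mu$ with discrepancy $\tilde D=T_xT_yD$. Here $T_x$ is the average over $t$ of linear interpolation on the intervals $[c-t,c+t]$. It is the identity off the zones. Across a zone, $|T_xF|$ is at most $|F|$ plus twice the average of $|F|$, so $T_x$ has $L^2$-norm at most $3$ there. Thus $T_xD$, $T_yD$ and $\tilde D$ equal $D$ off the zones and are $\approx0$ on them. Moreover $(T_xD)(x^\pm,y)=S_x^\pm D$, both sides being zero if $x^\pm\in\{0,1\}$. So \eqref{eq:lines} gives
\begin{equation}\label{eq:blur}
\tilde D(x^\pm,y)\approx E_x\tilde D,\qquad\tilde D(x,y^\pm)\approx E_y\tilde D,\qquad\tilde D(x^\pm,y^\pm)\approx E_xE_y\tilde D .
\end{equation}

\emph{The cell masses.} Let $B=\Pi_x\Pi_y\tilde D$. Then $|\partial_x\partial_yB|\le64M^2\|D\|_\infty\le\eta/2$ if $\eps$ is small. With probability $1-\eta$ let $\tilde z$ be the blurred point. Otherwise draw it independently from the density $1-\frac{1-\eta}{\eta}\partial_x\partial_yB\ge\frac12$. Then $G=(1-\eta)(\tilde D-B)$ vanishes at the grid vertices, so every cell has the right mass.

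Part (a) is clear. Part (b) holds because $G+B\approx\tilde D$, blurring acts only within zones, and the exceptional event is independent of each of $x,y,\tilde x,\tilde y$. By \eqref{eq:blur}, the maximum of $|B-E_xE_y\tilde D|$ over the current cell is $\approx0$. Together with \eqref{eq:blur} this gives (c).
\end{proof}

\subsection{Separating the Scales}

Next we isolate the part of $G$ that oscillates in both variables. For a row $J$ and a column $I$, let
\[
e_J(x)\eqdef G(x,y^+)-G(x,y^-),\qquad e_I(y)\eqdef G(x^+,y)-G(x^-,y).
\]
If $\tilde z\in I\times J$, put $\hat z\eqdef\big(\tilde x+e_J(\tilde x)/|J|,\ \tilde y+e_I(\tilde y)/|I|\big)$. Since $\hat x-x^-=\sigma([x^-,\tilde x]\times J)/|J|$, this reparametrises the cell so that its two marginals become uniform. The law $\hat\sigma$ of $\hat z$ is a permuton with density bounded above and away from zero. Its discrepancy $\hat G$ vanishes on all grid lines. Put
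\[
Z(x,y)\eqdef G(x,y)-G(x^-,y)-G(x,y^-),\qquad \hat G^\circ\eqdef(1-E_x)(1-E_y)\hat G.
\]

\begin{lemma}[straightening the cells]\label{lem:copula}
We have $Z(\tilde x_1,\tilde y_2)\approx\hat G(\hat x_1,\hat y_2)$ and $\hat G\approx\hat G^\circ$.
\end{lemma}
\begin{proof}
In a cell, $Z$ and $\hat G$ are the masses of $[x^-,x]\times[y^-,y]$ under $\sigma-\lambda$ and $\hat\sigma-\lambda$. The reparametrisation carries $\sigma$ to $\hat\sigma$, and changes the area of this rectangle by at most $|e_J(x)|+|e_I(y)|$. Within the cell, $\hat G$ is $|J|$-Lipschitz in $x$ and $|I|$-Lipschitz in $y$. So for any two points of the cell,
\begin{equation}\label{eq:lip}
|\hat G(x',y')-Z(x,y)|\le2|e_J(x)|+2|e_I(y)|+|J||x'-x|+|I||y'-y|.
\end{equation}
The first two terms are $\approx0$ by Lemma~\ref{lem:grid}(c). Hence $\hat G\approx Z$. The same lemma gives $E_xZ\approx0$ and $E_yZ\approx0$, so $\hat G\approx\hat G^\circ$.

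Now apply \eqref{eq:lip} to $(x,y)=(\tilde x_1,\tilde y_2)$ and $(x',y')=(\hat x_1,\hat y_2)$. The third term is at most $4|e_{J_1}(\tilde x_1)|$, where $J_1$ is the row of $\tilde z_1$. As $e_J(0)=e_J(1)=0$,
\[
\E\,e_{J_1}(\tilde x_1)^2=\sum_J\int_0^1e_J^2\,(|J|+e_J')\,dx=\sum_J|J|\int_0^1e_J^2\,dx=O(\eta\eps^2).
\]
The fourth term is symmetric.
\end{proof}

Let $z^*$ be a fresh uniform point in the cell of $\tilde z$, and define
\[
K^\flat(\omega_1,\omega_2)\eqdef B(x_1^*,y_2^*)+\Pi_yG(\tilde x_1,y_2^*)+\Pi_xG(x_1^*,\tilde y_2).
\]
Let $\cA'$ be the array with position $z^*$, mark $\kappa(z)$ and kernel $K^\flat+\hat G(\hat x_1,\hat y_2)$, in which $\hat z$ is \emph{resampled} from $\hat\sigma$ within its cell. Thus in $\cA'$ the variables $(z,\tilde z)$, $z^*$ and $\hat z$ are independent given the cell.

\begin{lemma}[decoupling]\label{lem:decouple}
We have $\|\cA'\|_*=O(\eps)$, $\Lambda(\cA')=\Lambda(\cA)+O(\eta'\eps)$ and $Q(\cA')=Q(\cA)+O(\eta'\eps^2)$.
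\end{lemma}
\begin{proof}
First replace $z$ by $z^*$ in the weights only. Let $\mathcal E$ be the event that some $\omega_l$ is exceptional in Lemma~\ref{lem:grid}(a), or that two of the $z_l$ are within $4/M$ in a coordinate. Off $\mathcal E$ the chamber is unchanged, and the weights move by $O(1/M)$. Further, $\E[K_{ij}^2\one_{\mathcal E}]=O(\eta'^2\eps^2)$. For the closeness of the pair $\{i,j\}$ this is Lemma~\ref{lem:ties}, and every other part of $\mathcal E$ has probability $O(\eta)$ given $z_i,z_j$. By Cauchy--Schwarz, the replacement is harmless.

By Lemmas~\ref{lem:grid} and~\ref{lem:copula}, $K_{12}\approx K^\flat_{12}+\hat G^\circ(\hat x_1,\hat y_2)$, so we may pass to this kernel. Condition on all the $z_l^*$. The weights become constants, and each mark and each summand of $K^\flat$ depends on at most one $\omega_l$. For $i\ne j$, the term $\hat G^\circ(\hat x_i,\hat y_j)$ has mean zero even if we also condition on any one $\omega_l$. So it contributes nothing to linear forms, and its products with $\kappa$ and $K^\flat$ contribute nothing to quadratic forms. This is true both before and after resampling $\hat z$. Hence resampling changes no form. Finally, replace $\hat G^\circ$ by $\hat G$. The norm bound follows since $\|\cdot\|_*^2$ is itself a quadratic form.
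\end{proof}

\subsection{A Lexicographic Construction}

We now realise $\cA'$ by a permuton. Its coordinates are written digit by digit, in nearly opposite orders, as in the van der Corput set. The mark is produced by additional digits whose law is a Riesz product, a device familiar in discrepancy theory from Hal\'asz \cite{Hal}.

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Call $z,\tilde z,z^*,\hat z$, distributed as in $\cA'$, the \emph{base variables}, and let $I\times J$ be the cell of $\tilde z$. Let $N$ be a large integer and $m=2N+1$. Let $(\xi_0,\zeta_0)$, $(\xi_m,\zeta_m)$ and $(\xi_{m+1},\zeta_{m+1})$ be the relative positions, in $[0,1]^2$, of $z^*$, $\hat z$ and $\tilde z$ within the cell.

\emph{The additional digits.} The function $g\eqdef\kappa-K^\flat(\omega,\omega)-\hat G(\hat z)$ is bounded. So for some $C$ independent of $N$ we can write
\[
\frac{8\pi^2g}{|I||J|}=C(g_+-g_-),\qquad g_\pm\in[\tfrac18,\tfrac14].
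\]
Put $\bar g_\pm\eqdef\E[g_\pm\mid z^*,\hat y]$ and $\gamma_\pm\eqdef g_\pm/\sqrt{\bar g_\pm}\le\frac34$. Give each index $1\le i<m$ a sign $s_i$, using each sign $N$ times. Given the base variables, draw the pairs $(\xi_i,\zeta_i)$, $1\le i<m$, independently, with densities $1+\gamma_{s_i}\sin2\pi(\xi-s_i\zeta)$. These densities have uniform marginals. The integral of $\sin2\pi(\xi\mp\zeta)$ over $[0,\xi]\times[0,\zeta]$ is
\[
W_\pm(\xi,\zeta)=\pm\frac{\sin2\pi(\xi\mp\zeta)-\sin2\pi\xi\pm\sin2\pi\zeta}{4\pi^2},
\]
and it satisfies
\begin{equation}\label{eq:riesz}
\int W_\pm\,d\lambda=0,\qquad\int W_\pm\sin2\pi(\xi\mp\zeta)\,d\lambda=\pm\frac1{8\pi^2}.
\end{equation}

\emph{The permuton.} Choose integers $1=u_0\mid u_1\mid\dots\mid u_{m+1}$ and $1=v_0\mid v_m\mid v_{m-1}\mid\dots\mid v_1\mid v_{m+1}$ such that, as $L\to\infty$,
\[
u_i\sim L^{i/(m+1)},\qquad u_iv_i\sim LN/C\quad(1\le i<m),\qquad u_mv_m\sim L,\qquad v_{m+1}\sim L .
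\]
This is possible since all successive ratios tend to infinity. For $i\le m$, round $\xi_i$ down to a multiple $\bar\xi_i$ of $u_i/u_{i+1}$, and let $\bar\xi_{m+1}=\xi_{m+1}$. Round the $\zeta_j$ in the same way along the chain of the $v_j$. Let $\sigma_L$ be the law of
\[
(X,Y)\eqdef\Big(x^-+|I|\sum_i\bar\xi_i/u_i,\ \ y^-+|J|\sum_j\bar\zeta_j/v_j\Big).
\]
Given $I$, the $\xi_i$ are independent and uniform, so $X$ is uniform. The same holds for $Y$. Given the cell, the joint density of all the $\xi_i,\zeta_i$ is bounded above and away from zero. Hence so is the density of $\sigma_L$, uniformly in $L$. Therefore $\mu_L\eqdef\sigma_L+\partial_x\partial_yB/L$ is a permuton for large $L$.

\emph{Its discrepancy.} We evaluate $D_{\sigma_L}(X,Y)$, where $X$ and $Y$ come either from one sample or from two independent samples. Horizontal data refer to the sample giving $X$, and vertical data to the one giving $Y$. Take a further, primed, sample. Up to a null set, $\{X'<X\}$ is the disjoint union of $\mathcal X_{-1}=\{I'<I\}$ and the events
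\[
\mathcal X_i=\{I'=I,\ \ \bar\xi'_l=\bar\xi_l\text{ for }l<i,\ \ \xi_i'<\bar\xi_i\},\qquad0\le i\le m+1 .
\]
Split $\{Y'<Y\}$ into events $\mathcal Y_j$ in the same way, following the order $0,m,m-1,\dots,1,m+1$. Then $D_{\sigma_L}(X,Y)=\sum_{i,j}\Cov(\mathcal X_i,\mathcal Y_j)$, the covariances being over the primed sample. There are five cases.
\begin{itemize}
\item Suppose that $i,j\le m$, and that $\min(i,j)\le0$ or $i<j$. Then the two events together involve no complete pair $(\xi'_l,\zeta'_l)$ with $l\ge1$. Since $I'$ and $J'$ are independent, so are the events.
\item Suppose that $i,j\ge1$, and that $i>j$ or $\max(i,j)=m+1$. The covariance is $O(1/(u_iv_j))=o(1/L)$.
\item For $i=m+1$ and $j\in\{-1,0\}$, the two covariances sum to $(\Pi_yG(\tilde x,y^*)+o(1))/L$. Indeed, given $\tilde z'$ and $\zeta_0'$, the digits $0,\dots,m$ of $X'$ match with probability $1/u_{m+1}$, and $\Pi_yG(x^-,\cdot)=0$. The transposed terms give $(\Pi_xG(x^*,\tilde y)+o(1))/L$.
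\item For $i=j=m$, the earlier digits match with probability $1/(u_mv_m)$ given $\hat z'$. The covariance is $(\hat G(\hat x,\hat y)+o(1))/L$.
\item For $1\le i=j<m$, the covariance is $\frac{|I||J|}{u_iv_i}\,\E[\gamma_{s_i}\mid I,J,\bar\xi_0,\bar\zeta_0,\bar\zeta_m]\,W_{s_i}(\bar\xi_i,\bar\zeta_i)$. As the rounding becomes finer, the conditional expectation converges in $L^2$ to $\sqrt{\bar g_{s_i}}$.
\end{itemize}
Thus $L\,D_{\mu_L}(X,Y)$ is bounded uniformly in $L$, and converges in probability to
\[
K^\flat+\hat G(\hat x,\hat y)+R,\qquad R\eqdef\frac CN|I||J|\sum_{i=1}^{m-1}\sqrt{\bar g_{s_i}(x^*,y^*,\hat y)}\;W_{s_i}(\xi_i,\zeta_i).
\]
Given the base variables, the summands of $R$ are independent, so $R$ has conditional variance $O(C^2/N)$. By \eqref{eq:riesz}, its conditional mean is $0$ for two samples and $g$ for one sample. Fix $N$ so large that $R\approx0$ and $R\approx g$, respectively. The limit is then $\approx$ the kernel of $\cA'$ in the first case, and $\approx\kappa$ in the second.

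Finally, $(X,Y)\to z^*$, weights are continuous almost everywhere, and $\mu_L-\sigma_L\to0$ in total variation. Bounded convergence and Lemma~\ref{lem:decouple} complete the proof.
\end{proof}

\section{The Asymptotic Distance from Balanced for Every \texorpdfstring{$k\ge4$}{k>=4}}\label{sec:perm}

In this section $\eps=n^{-1/2}$. Rescaling controls the $U$-component of the imbalance to within $o(\eps^2)$, but the $V$-component only to within $o(\eps)$. We first gain control of the latter.

\subsection{Steering the First-Order Terms}

\begin{lemma}[steering]\label{lem:steer}
There is a closed ball $\mathcal B\subset V$ around $0$ with the following property. Let $\|\mu_n\|_*=O(\eps)$ and $\Delta(\mu_n)=o(\eps)$, and fix $0<\theta<1$. For large $n$ there are permutons $\mu_{n,a}$ with density at least $\theta/4$, depending affinely on $a\in\mathcal B$, such that uniformly in $a$,
\[
\Delta(\mu_{n,a})=\theta^2\eps a+o(\eps),\qquad\pr_U\Delta(\mu_{n,a})=\pr_U\Delta(\mu_n)+O(\theta\eps^2).
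\]
The constant in the last term does not depend on $\theta$.
\end{lemma}
\begin{proof}
For $\varphi,\psi\in C_c^\infty((0,1)^2)$, define a vector $h\in\cH$ by
\[
\langle f,h\rangle=\frac1{2\pi}\binom k2\int J_f(x;y,y')\,\partial_y\varphi(x,y)\,\partial_y\psi(x,y')\,dx\,dy\,dy'.
\]
Consider these vectors, their analogues with the axes exchanged, and the vectors $L_1(p)$ for polynomials $p$ with zero marginals. We claim that they span $V$. They are all orthogonal to $U$. Conversely, let $f\in\cH$ be orthogonal to all of them. Taking $p=f^{(1)}$ gives $f^{(1)}=0$. By \eqref{eq:jump} and antisymmetry, $J_f$ has mean zero in each of $y,y'$. Orthogonality to the vectors $h$ now forces $J_f=0$. The other jump vanishes in the same way, so $f\in U$.

Fix finitely many such vectors $h_1,h_2,\dots$ and a representation $a=L_1(p_a)+\sum_la_lh_l$ that is linear in $a\in V$. Let $h_l$ come from $\varphi_l,\psi_l$ and the jump in the variable $t_l\in\{x,y\}$. For an integer $u\in[1/\eps,2/\eps]$ put
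\[
\rho\eqdef\sum_l\rho_l,\qquad\rho_l\eqdef\partial_x\partial_yF_l,\qquad F_l\eqdef\frac{\varphi_l\sin(2\pi lut_l)+lu\eps a_l\,\psi_l\cos(2\pi lut_l)}{2\pi lu}.
\]
Taking the $\varphi_l,\psi_l$ small and then $\mathcal B$ small, we have $|\rho|\le\frac12$. Clearly $L_1(\rho)=o(\eps)$.

Suppose $t_l=x$; the other case is symmetric. Integration by parts in $x$ gives
\[
\iint f^{(2)}d\rho_l\,d\rho_{l'}=-\int J_f(x;y,y')\,\partial_yF_l(x,y)\,\rho_{l'}(x,y')\,dx\,dy\,dy'+O(u^{-2}).
\]
If $l'\ne l$, the integrand is $O(1/u)$ and oscillates in $x$ at frequency at least $u$, so the result is $O(u^{-2})$. If $l'=l$, averaging over a period and using antisymmetry gives $L_2(\rho_l,\rho_l)=\eps a_lh_l+o(\eps)$. Hence
\begin{equation}\label{eq:osc}
L_2(\rho,\rho)+\eps L_1(p_a)=\eps a+o(\eps).
\end{equation}

Let $\nu=\mu_n-\lambda$. By \eqref{eq:step}, $L_2(\alpha,\nu)=\int H\,d\alpha$ for a function $H$ with $\|H\|_2=O(\eps)$. Up to $O(\eps^2)$, then, $L_2(\rho,\nu)$ is a bounded combination of Fourier coefficients at the frequencies $\pm lu$. They belong to finitely many functions of one variable, of norm $O(\eps)$, which depend on neither $u$ nor $a$. By Bessel's inequality we can choose $u$ so that $L_2(\rho,\nu)=O(\eps^{3/2})$ for all $a\in\mathcal B$.

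Let $P\nu$ be the orthogonal projection of $\nu$ onto polynomials of degree less than $k$ in each variable. It has zero marginals, $L_1(P\nu)=L_1(\nu)$, and $\|P\nu\|_\infty=O(\eps)$ by integration by parts. Define $\mu_{n,a}=\lambda+\nu'$, where
\[
\nu'\eqdef(1-\theta)\nu-\theta(1-\theta)P\nu+\theta\rho+\theta^2\eps p_a .
\]
Its density is at least $\theta/4$ for large $n$. Its discrepancy is $(1-\theta)D_{\mu_n}+O(\theta\eps)$ pointwise, and $|\mu_{n,a}-\mu_n|\le O(\theta)(\mu_n+\lambda)$. So every fixed quadratic form changes by $O(\theta\eps^2)$, and Lemma~\ref{lem:forms}(c) gives the second estimate. By \eqref{eq:step}, the two polynomial terms contribute $O(\eps^2)$ to $L_2(\nu',\nu')$. With \eqref{eq:osc} we obtain
\[
L_1(\nu')+L_2(\nu',\nu')=(1-\theta)^2\big(L_1(\nu)+L_2(\nu,\nu)\big)+\theta^2\eps a+o(\eps).
\]
Lemma~\ref{lem:forms}(b) now gives the first estimate.
\end{proof}

\subsection{From Permutons to Permutations}

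Independent sampling has fluctuations of order $n^{-1/2}$, so we use stratified sampling instead.

\begin{lemma}[stratified sampling]\label{lem:sample}
Fix $\theta>0$. Let $\mu_n$ be permutons with densities at least $\theta/4$ and $\Delta(\mu_n)\to0$. For large $n$ there is a random $\pi_n\in\Sy_n$, whose law depends continuously on $\mu_n$ in total variation, such that:
\begin{enumerate}
\item[(a)] $\E\Delta(\pi_n)=\Delta(\mu_n)+O(1/n)$, with a constant depending only on $k$;
\item[(b)] $\pr_U\E\Delta(\pi_n)=\pr_U(\Delta(\mu_n)-b_k/n)+o(1/n)$;
\item[(c)] some outcome satisfies $\Delta(\pi_n)=\E\Delta(\pi_n)+o(1/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the unit square into $\lfloor\sqrt{\theta n/4}\rfloor^2$ equal squares, each of mass at least $1/n$. List them so that consecutive squares are adjacent, lay their masses along $[0,1]$, and cut $[0,1]$ into $n$ equal intervals. This writes $\mu_n$ as the average of $n$ probability measures, called \emph{parts}. Each is a mixture of the normalised restrictions of $\mu_n$ to at most two adjacent squares. Draw one point $z_i$ from each part, independently, and let $\pi_n$ be their pattern.

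To draw $k$ independent $\mu_n$-points, first draw $k$ independent parts. Given that the parts are distinct, we see a random $k$-pattern of $\pi_n$. This proves (a). With probability $\binom k2/n+O(n^{-2})$ exactly one pair $z,z'$ shares a part. Since $\|D_{\mu_n}\|_\infty\to0$ by \eqref{eq:energy}, identity \eqref{eq:step} shows that the conditional mean of $f$ given this pair is $f^{(2)}(z,z')+o(1)$. For $f\in U$, its average tends to $\int f^{(2)}(z,z)\,d\lambda$ by continuity. That is the mean of $f$ on a doubled uniform pattern, which is $\langle f,b_k\rangle/\binom k2$ as in the proof of Theorem~\ref{thm:shape}(i). This proves (b).

Say that two parts \emph{overlap} if they use a common row or column of squares. Each part overlaps $O_\theta(\sqrt n)$ others. Resampling $z_i$ affects only the $k$-sets containing $i$ and a part overlapping it, so it changes $F\eqdef n\Delta(\pi_n)$ by $O_\theta(n^{-1/2})$. Similarly, the mixed second difference of $F$ in $z_i,z_j$ is $O(1/n)$ if the two parts overlap, and $O_\theta(n^{-3/2})$ otherwise.

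In the Hoeffding decomposition of $F$, the terms of order at least two therefore have total variance $O_\theta(n^{3/2}n^{-2}+n^2n^{-3})=o(1)$. The terms of order one are $n$ independent centred vectors of size $O_\theta(n^{-1/2})$. By Lindeberg's theorem, every subsequence of $F-\E F$ has a further subsequence converging in law to a centred, possibly degenerate, Gaussian. Such a law charges every ball around $0$. This proves (c).
\end{proof}

\begin{proposition}[realisation]\label{prop:real}
Let $\Lambda$ and $Q$ be any linear and quadratic forms that equal $\Delta$ and $\pr_U\Delta$ on permutons, and let $v\in\cH$. Suppose there are marked permutons $\cA_j$ and numbers $\eps_j\downarrow0$ with
\[
\|\cA_j\|_*=O(\eps_j),\qquad\Lambda(\cA_j)=o(\eps_j),\qquad Q(\cA_j)/\eps_j^2\to\pr_Uv .
\]
Then there are $\pi_n\in\Sy_n$, one for each $n\ge k$, with $n\Delta(\pi_n)\to v-b_k$.
\end{proposition}
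\begin{proof}
Apply Proposition~\ref{prop:scale} to $\cA_j$ with $L=\eps_j\sqrt n$, letting $j\to\infty$ slowly with $n$, and $\eta\to0$ slowly with $j$. We get permutons $\mu_n$ with $\|\mu_n\|_*=O(\eps)$, $\Delta(\mu_n)=o(\eps)$ and $n\pr_U\Delta(\mu_n)\to\pr_Uv$.

Fix $\theta$, and let $\pi_{n,a}$ be the stratified sample from the permuton $\mu_{n,a}$ of Lemma~\ref{lem:steer}. The map
\[
a\longmapsto\frac{1}{\theta^2\eps}\pr_V\Big(\E\Delta(\pi_{n,a})-\frac{v-b_k}n\Big)
\]
is continuous on $\mathcal B$, and equals $a+o(1)$ uniformly. By Brouwer's theorem it has a zero for large $n$. At this zero, Lemma~\ref{lem:sample}(b,c) gives permutations with $\limsup_n|n\Delta(\pi_n)-(v-b_k)|=O(\theta)$. Now let $\theta\to0$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(ii) and Theorem~\ref{thm:limit}]
If $v\in\cT_k$, there are permutons with $\Delta(\mu_j)=\eps_j^2(v+o(1))$ and $\eps_j\downarrow0$. By \eqref{eq:energy} and Lemma~\ref{lem:forms}, they satisfy the hypotheses of Proposition~\ref{prop:real}. This proves Theorem~\ref{thm:shape}(ii).

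Now $\delta_k(n)=\frac1{k!}\binom nk\min_\pi\|\Delta(\pi)\|_\infty$. Part (ii) gives $\limsup\delta_k(n)/n^{k-1}\le c_k$. In particular $n\Delta(\pi)$ is bounded on minimisers, so part (i) gives the matching lower limit. Finally, $c_k>0$ by the bound $\delta_k(n)=\Omega(n^{k-1})$ of \cite{BLL}.
\end{proof}

\section{The Cone and the Constant for \texorpdfstring{$k=4$}{k=4}}\label{sec:four}

Table~\ref{table} lists the six cosets of the Klein four-group in $\Sy_4$. It defines a basis $f_1,\dots,f_5$ of the functions in $\cH$ that are constant on cosets.

\begin{table}[ht]
\centering
\begin{tabular}{||l|rrrrr|c||}\hline
\textbf{Coset}&$3f_1$&$3f_2$&$3f_3$&$3f_4$&$3f_5$&\textbf{Mean of $b_4$}\\\hline\hline
$\mathtt{1234,\ 2143,\ 3412,\ 4321}$&$3$&$1$&$-1$&$-1$&$2$&$4$\\
$\mathtt{1243,\ 2134,\ 3421,\ 4312}$&$1$&$1$&$-1$&$-1$&$2$&$2$\\
$\mathtt{1324,\ 2413,\ 3142,\ 4231}$&$1$&$1$&$0$&$0$&$-1$&$-4$\\
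$\mathtt{1342,\ 2431,\ 3124,\ 4213}$&$-1$&$-1$&$1$&$0$&$-1$&$-2$\\
$\mathtt{1423,\ 2314,\ 3241,\ 4132}$&$-1$&$-1$&$0$&$1$&$-1$&$-2$\\
$\mathtt{1432,\ 2341,\ 3214,\ 4123}$&$-3$&$-1$&$1$&$1$&$-1$&$2$\\\hline
\end{tabular}
\caption{Five functions on $\Sy_4$, and the mean of $b_4=4\adj-6$ on each coset.}
\label{table}
\end{table}

\begin{lemma}[the space $U$]\label{lem:U}
For $k=4$, every $f\in U$ is constant on these cosets.
\end{lemma}
\begin{proof}
For $y<y'$, condition on the ranks of the two tied points. This expands $J_f$ in linearly independent Bernstein polynomials. So $J_f=0$ says that the sum of $f$ over $\{\tau:\tau(i)=a,\tau(i+1)=c\}$ is symmetric in $a,c$ for each $i$. With $\Sy_4$ acting on positions, $f$ is therefore annihilated by
\[
(1-(12))(1+(34)),\qquad(1-(34))(1+(12)),\qquad(1-(23))(1+(14)).
\]
Adding the first two shows that $(12)(34)$ fixes $f$. The third equals $(1-(23))(1-\beta)$, where $\beta=(14)(23)$. Thus $g=(1-\beta)f$ is fixed by $(23)$ and $(12)(34)$, hence by $(13)(24)$ and by $\beta$. But $\beta g=-g$, so $g=0$ and $\beta$ fixes $f$ too.
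\end{proof}

For an array, put $m=\E K_{12}$, $p(\omega_1)=\E[K_{12}\mid\omega_1]$ and $q(\omega_1)=\E[K_{21}\mid\omega_1]$. Define the quadratic forms
\begin{gather*}
\Phi_1=16(m+\E\kappa)^2,\qquad\Phi_2=16\big(\E K_{12}K_{21}+2\E pq-m^2\big),\\
\Phi_3=-8\E q^2-16\E q\kappa,\qquad\Phi_4=-8\E p^2-16\E p\kappa,\qquad\Phi_5=24\E K_{12}^2+12\E\kappa^2 .
\end{gather*}

\begin{lemma}[five identities]\label{lem:five}
For every permuton, $\langle f_i,\Delta(\mu)\rangle=\Phi_i(\mu)$ for $1\le i\le5$. Moreover, $m$ and $\E\kappa$ are linear functions of $\Delta(\mu)$.
\end{lemma}

The computation is given in Appendix~\ref{app:five}. Let $\mathcal C\subset\RR^4$ be the convex cone generated by the vectors
\[
\Gamma(p,q,r)\eqdef\big(64pq,\ -8q^2-16qr,\ -8p^2-16pr,\ 24p^2+24q^2+12r^2\big),\qquad p,q,r\in\RR .
\]
It is a linear image of the cone of positive semidefinite $3\times3$ matrices. It is closed, since the last coordinate is positive definite.

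\begin{theorem}[the cone for $k=4$]\label{thm:cone}
A vector $v\in\cH$ lies in $\cT_4$ if and only if $\langle f_1,v\rangle=0$ and $(\langle f_2,v\rangle,\dots,\langle f_5,v\rangle)\in\mathcal C$.
\end{theorem}
\begin{proof}
Suppose $\Delta(\mu)=\eps^2(v+o(1))$ along a sequence $\eps\to0$. Then $\|\mu\|_*=O(\eps)$, while $m$ and $\E\kappa$ are $O(\eps^2)$. So $\Phi_1=O(\eps^4)$ and $\langle f_1,v\rangle=0$. Write $K_{12}=p(\omega_1)+q(\omega_2)-m+K^\circ_{12}$, where $K^\circ$ has mean zero in each variable. Substitution gives
\[
(\Phi_2,\dots,\Phi_5)=\E\,\Gamma(p,q,\kappa)+\big(16\,\E K_{12}^\circ K_{21}^\circ,\ 0,\ 0,\ 24\,\E(K_{12}^\circ)^2\big)+o(\eps^2).
\]
By Cauchy--Schwarz, the middle vector is a nonnegative combination of
\[
(16,0,0,24)=\tfrac1{16}\big(\Gamma(2,2,-1)+15\,\Gamma(0,0,1)\big),\qquad(-16,0,0,24)=\tfrac1{24}\big(\Gamma(1,1,-4)+7\,\Gamma(1,-1,0)\big).
\]
So the conditions are necessary.

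Conversely, let $v$ satisfy them. As $\cT_4$ is closed, we may assume that its point in $\mathcal C$ is the image of a positive definite matrix $\Sigma$. Put $e(t)=\sqrt2\sin2\pi t$. For $(\xi,\zeta)$ drawn from a permuton $\rho$ with density bounded away from zero, $\E\,e(\xi)e(\zeta)$ can take any value in $(-1,1)$: mix $\lambda$ with an approximation of one of the diagonals. Let $\xi'$ be independent and uniform. We can thus choose $\rho$ and reals $a_1,\dots,a_5$ so that
\[
\big(a_1e(\xi),\ \ a_2e(\zeta),\ \ a_3e(\xi)+a_4e(\zeta)+a_5e(\xi')\big)
\]
has covariance matrix $\Sigma$. For a large integer $u$, put $\eps=u^{-3/2}$ and $\chi(t)=\min\{1,u^{1/4}t,u^{1/4}(1-t)\}$. With braces denoting fractional parts, let $\cA_u$ be the marked permuton with density and mark
\[
\rho(\{ux\},\{uy\})+\eps\,\partial_x\partial_y\big(a_1e(ux)\chi(y)+a_2\chi(x)e(uy)\big),\qquad\kappa=\eps\big(a_3e(ux)+a_4e(uy)+a_5e(u^2x)\big).
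\]
The second term of the density is $O(u^{-1/4})$, so the density is positive. The first term has discrepancy $O(u^{-2})$. Hence $K_{12}=\eps(a_1e(ux_1)+a_2e(uy_2))+o(\eps)$ in $L^2$. Moreover, $(z,\{ux\},\{uy\},\{u^2x\})$ converges in law to a uniform point together with an independent copy of $(\xi,\zeta,\xi')$.

It follows that every linear form of $\cA_u$ is $o(\eps)$, and that $\Phi_i(\cA_u)/\eps^2\to\langle f_i,v\rangle$ for all $i$. By Lemmas~\ref{lem:U} and~\ref{lem:five}, we may take the form $Q$ in Proposition~\ref{prop:real} to be a linear function of $\Phi_1,\dots,\Phi_5$. That proposition and Theorem~\ref{thm:shape}(i) give $v\in\cT_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
From Table~\ref{table}, $\langle f_1,b_4\rangle=4/9$ and $\langle|f_1|,1\rangle=5/9$. So every $v\in\cT_4$ satisfies
\[
\tfrac49=\langle f_1,b_4-v\rangle\le\tfrac59\|v-b_4\|_\infty .
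\]
As $f_1$ has no zeros, equality holds only for $v^*=b_4-\frac45\sgn f_1$. This vector has coset means $\frac15(16,6,-24,-6,-6,14)$. Thus $v^*\in\cH$, $\langle f_1,v^*\rangle=0$, and
\[
\big(\langle f_2,v^*\rangle,\dots,\langle f_5,v^*\rangle\big)=\frac{(-2,-7,-7,33)}{45}=\frac{9\,\Gamma(1,1,2)+11\,\Gamma(1,-1,0)+60\,\Gamma(0,0,1)}{2880}.
\]
By Theorem~\ref{thm:cone}, $v^*\in\cT_4$. Therefore $c_4=\frac45\cdot\frac1{576}=\frac1{720}$. By Theorem~\ref{thm:shape}(i), every asymptotically optimal sequence has $n\Delta(\pi_n)\to-\frac45\sgn f_1$, which is the stated profile.
\end{proof}

\begin{rem}
It is asked in \cite{BLL} how many patterns can have the uniform count simultaneously. For $k=4$ and up to an error of $o(n^3)$, the answer is $22$. Indeed, $v=b_4+8(\one_{\mathtt{1432}}-\one_{\mathtt{1243}})$ is orthogonal to $f_1$, and its other four coordinates form the vector $\frac1{216}(\Gamma(1,0,1)+\Gamma(0,1,1)+6\,\Gamma(0,0,1))$. So Theorem~\ref{thm:shape}(ii) applies to it. On the other hand, $23$ such counts would force the last one, contrary to Theorem~\ref{thm:four}.
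\end{rem}

\section{Discussion}\label{sec:disc}

We have shown that $\delta_k(n)/n^{k-1}$ converges for every $k\ge4$, and have computed the limit for $k=4$. Two questions remain.

\paragraph{What is $c_k$ for $k\ge5$?} Theorem~\ref{thm:limit} reduces this to a question about permutons, but we have no finite description of $\cT_k$ for $k\ge5$. For $k=4$ the cone is convex and has a semidefinite description. We do not know whether either property persists, or whether $c_k$ is always rational.

\paragraph{What is the next term?} Our proof gives no rate of convergence. The three generators representing $v^*$ come from linearly independent triples, so $v^*$ is interior to $\cT_4$ within the hyperplane $f_1^\perp$. This suggests that only arithmetic obstructions remain. Is $\delta_4(n)=n^3/720+O(n^2)$, and is there an exact formula for large $n$?

\begin{thebibliography}{CKN{$^+$}20}
\bibitem[BD14]{BD} W.~Bergsma and A.~Dassios. A consistent test of independence based on a sign covariance related to Kendall's tau. \emph{Bernoulli} 20 (2014), 1006--1028.
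\bibitem[BLL23]{BLL} G.~Beniamini, N.~Lavee and N.~Linial. How balanced can permutations be? arXiv:2306.16954, 2023.
\bibitem[CKN{$^+$}19]{CKNPSV} T.~F.~N. Chan, D.~Kr\'al', J.~A. Noel, Y.~Pehova, M.~Sharifzadeh and J.~Volec. Characterization of quasirandom permutations by a pattern sum. arXiv:1909.11027, 2019.
\bibitem[EZ18]{EZ} C.~Even-Zohar. Patterns in random permutations. arXiv:1811.07883, 2018.
\bibitem[EZ20]{EZfast} C.~Even-Zohar. \texttt{independence}: Fast rank tests. arXiv:2010.09712, 2020.
\bibitem[GKMP23]{GKMP} F.~Garbe, D.~Kr\'al', A.~Malekshahian and R.~Penaguiao. The dimension of the feasible region of pattern densities. arXiv:2309.10203, 2023.
\bibitem[Hal81]{Hal} G.~Hal\'asz. On Roth's method in the theory of irregularities of point distributions. In \emph{Recent Progress in Analytic Number Theory}, vol.~2. Academic Press, 1981.
\bibitem[JNZ15]{JNZ} S.~Janson, B.~Nakamura and D.~Zeilberger. On the asymptotic statistics of the number of occurrences of multiple permutation patterns. \emph{J. Comb.} 6 (2015), 117--143.
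\bibitem[KP13]{KP} D.~Kr\'al' and O.~Pikhurko. Quasirandom permutations are characterized by 4-point densities. \emph{Geom. Funct. Anal.} 23 (2013), 570--579.
\bibitem[Kur20]{Kur} M.~Kure\v{c}ka. Lower bound on the size of a quasirandom forcing set of permutations. arXiv:2011.09434, 2020.
\bibitem[NPS14]{NPS} H.~Naves, O.~Pikhurko and A.~Scott. How unproportional must a graph be? arXiv:1404.1206, 2014.
\bibitem[Sch26]{Sch} H.~Schein. Microscopic probabilities for $U$-statistics and almost-balanced permutations. arXiv:2611.25820, 2026.
\bibitem[Yan70]{Yan} T.~Yanagimoto. On measures of association and a related problem. \emph{Ann. Inst. Statist. Math.} 22 (1970), 57--63.
\end{thebibliography}

\appendix
\section{The Cubic Terms in Lemma~\ref{lem:forms}}\label{app:cubic}

We show that $\iint w(z_2,z_3)D(x_2,y_3)\,d\nu\,d\nu$ is a quadratic form for every weight $w$. Here subscripts $x,y$ denote derivatives. Write $z_2=(x,y')$ and $z_3=(x',y)$. Then $w$ is a sum of monomials, each possibly multiplied by $\one_{x'<x}$, by $\one_{y'<y}$, or by both. Integrating by parts in $x'$ and $y'$ reduces the claim to integrals $\int PD\,\alpha_x\beta_y\,d\lambda$, where $P$ is a polynomial,
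\[
\alpha=D\ \text{ or }\ \alpha=\int_0^{y\text{ or }1}h(y')D(x,y')\,dy',\qquad\beta=D\ \text{ or }\ \beta=\int_0^{x\text{ or }1}g(x')D(x',y)\,dx',
\]
and $g,h$ are polynomials. If $\alpha=D$, the integral equals $-\frac12\int D^2(P\beta_y)_x\,d\lambda$. The case $\beta=D$ is symmetric. Otherwise, integrating by parts in $x$ and then in $y$ gives
\[
\int PD\,\alpha_x\beta_y\,d\lambda=-\int\alpha D\,(P\beta_y)_x\,d\lambda+\int\beta\,(P\alpha)_y\,D_x\,d\lambda+\int P\alpha\beta\,d\nu .
\]
There are no boundary terms, since $D=0$ on the boundary and $D_x=0$ for $y\in\{0,1\}$. In this last case, each of $\alpha$, $\beta$ and $(P\alpha)_y$ is linear in undifferentiated values of $D$. Thus every term above contains two such values. The remaining factor, $(P\beta_y)_x$ or $D_x$, is a sum of polynomial multiples of $\nu(x,y)$ and of integrals of $\nu$ in one coordinate against piecewise polynomials. It amounts to one point integrated against $\nu$, so every term is a quadratic form.

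\section{Computation of Lemma~\ref{lem:five}}\label{app:five}

The identity for $f_5$ is \eqref{eq:yan}. Put $s_{ij}=\sgn(x_i-x_j)$ and $t_{ij}=\sgn(y_i-y_j)$. We first check that $f_1,\dots,f_4$ are the averages, over the $24$ labellings of four points, of
\[
s_{12}s_{34}t_{12}t_{34},\qquad s_{12}s_{34}t_{23}t_{41},\qquad s_{12}s_{34}t_{12}t_{13},\qquad t_{12}t_{34}s_{12}s_{13}.
\]
The Klein group is normal and fixes $s_{12}s_{34}$ and $t_{12}t_{34}$, so these averages are constant on cosets. Give a splitting of the points into two pairs the sign $+1$ if both pairs ascend or both descend, and $-1$ otherwise. The first average is the mean of the three signs. The third is $-\frac16$ times the sum of the signs of the two splittings that do not pair the two lowest points. The fourth is its transpose. Finally,
\[
\sgn\tau=(s_{12}s_{34}-s_{13}s_{24}+s_{14}s_{23})(t_{12}t_{34}-t_{13}t_{24}+t_{14}t_{23}),
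\]
so the second average is $(3f_1-\sgn\tau)/6$. These rules give Table~\ref{table}.

For a permuton we have $p(x)=\int D\,dy$, $q(y)=\int D\,dx$ and $\kappa=D$. Put $h(t)=2t-1$. For $(X,Y)\sim\mu$,
\begin{gather*}
F(x,y)\eqdef\E[\sgn(x-X)\sgn(y-Y)]=h(x)h(y)+4D(x,y),\\
\E[h(Y)\mid X=x]=-2p'(x),\qquad\E[h(X)\mid Y=y]=-2q'(y),\qquad\E[h(X)h(Y)]=4m .
\end{gather*}
Thus $\E s_{12}t_{13}=4m$ and $\E s_{12}t_{12}=4(m+\E\kappa)$. Both are linear functions of $\Delta(\mu)$, and squaring the second gives $\Phi_1$.

For $f_2$, integrate out the points $1$ and $3$:
\[
\E[F(x_2,y_4)F(x_4,y_2)]=16m^2+32\int p'(x)q'(y)D\,d\lambda+16\,\E K_{12}K_{21}.
\]
The middle integral is $\int pq\,d\nu=\E pq-m^2$, which gives $\Phi_2$.

For $f_3$, integrate out the points $2$ and $4$, and then use $\E[\sgn(y-Y)h(X)]=-4q(y)$:
\[
\E[F(z_1)\,t_{13}\,h(x_3)]=-4\int Fq\,d\mu=8\int_0^1hqq'\,dy-16\,\E q\kappa=-8\,\E q^2-16\,\E q\kappa .
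\]
This is $\Phi_3$, and exchanging the axes gives $\Phi_4$.

\end{document}
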